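\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}

\title{A short proof of the gradient estimate for semilinear SPDEs
with cylindrical stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Mathematics Subject Classification (2020):} 60H15, 60G52, 47D07.

\medskip
\noindent {\bf Key words:} Stochastic PDEs with jumps, strong Feller property,
Duhamel formula.

\medskip
\noindent {\bf Abstract:} Priola and Zabczyk proved that the transition semigroup
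of a semilinear evolution equation with cylindrical $\alpha$-stable noise turns
bounded Borel functions into Lipschitz functions. We give an elementary and
self-contained proof of their theorem, with an explicit constant. It estimates
directly the total variation distance between the laws of two solutions, and uses
no Kolmogorov equation, generator, It\^o formula or Galerkin approximation.

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{spde}
 dX_t = AX_t\,dt + F(X_t)\,dt + dZ_t,\qquad t\ge 0,\quad X_0=x\in H,
\end{equation}
where $H$ is a real separable Hilbert space, $F:H\to H$ is bounded and Lipschitz,
and $A$ is self-adjoint with an orthonormal basis $(e_n)$ of eigenvectors. The
noise is the formal series
\begin{equation}\label{noise}
 Z_t=\sum_{n\ge1}\beta_n Z^n_t e_n,\qquad t\ge0,
\end{equation}
built from positive numbers $\beta_n$ and independent real symmetric
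$\alpha$-stable processes $Z^n$, $\alpha\in(1,2)$. The main theorem of Priola and
Zabczyk \cite[Theorem 5.9]{PZ} says that, under Hypotheses \ref{h1}, \ref{h2} and
\ref{h3} below, the transition semigroup $(P_t)$ of \eqref{spde} satisfies
\begin{equation}\label{goal}
 |P_tf(x)-P_tf(y)|\le \frac{\tilde C}{t^\gamma\wedge1}\,\|f\|_0\,|x-y|,
 \qquad x,y\in H,\ t>0,
\end{equation}
for all bounded Borel $f$. The constant involves $F$ only through its supremum
norm. We prove this under the same hypotheses (see Theorem \ref{main}), and no
result of \cite{PZ} is used.

Let $(R_t)$ be the semigroup corresponding to $F=0$. The argument of \cite{PZ}
first bounds $DR_tf$, using the tail behaviour of the stable density, and then
solves the mild Kolmogorov equation
\begin{equation}\label{back}
 u(t)=R_tf+\int_0^t R_{t-s}\lan F,Du(s)\ran\,ds
\end{equation}
in a weighted space of $C^1$ functions. Much of the work lies in relating $u$ to
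$P_tf$. This is done in finite dimensions, by finding a common core for two
generators, and is followed by a Galerkin limit.

We keep the idea of perturbing the linear equation, but write Duhamel's formula in
the opposite order:
\begin{equation}\label{forw}
 P_tf=R_tf+\int_0^t P_s\lan F,DR_{t-s}f\ran\,ds .
\end{equation}
This helps in two ways. First, \eqref{forw} can be checked directly in $H$: one
switches off the drift at time $s$ and differentiates in $s$ by the ordinary chain
rule. The irregularity of the trajectories of $X$ plays no role. Second, $P_s$ is
never differentiated. Subtracting \eqref{forw} at $x$ and at $y$ gives a closed
inequality for the total variation distance between the two laws, which is
finite from the start. So there is no auxiliary solution to construct and to
identify.

The ingredients have a history. Formula \eqref{forw} is the one used in
Miyadera--Voigt perturbation theory. The closest work we know is that of Kunze
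\cite{Ku}, who obtains it for equations with Wiener noise through generators and
martingale problems, and deduces the strong Feller property. For stable noise in
finite dimensions, Duhamel formulas are used in \cite{BJ} for heat kernel bounds,
in \cite{FJM} for uniqueness by a Gronwall argument on the difference of two
densities, and in \cite{BGNW} for kinetic equations. Switching off the drift is the
Alekseev--Gr\"obner interpolation (see \cite{HHJM} and \cite{DS} for stochastic
versions). The use of Gaussian integration by parts after subordination is taken
from Zhang \cite{Zh}; see \cite{WZ} for independent subordinators in the different
coordinates. The result on SPDEs in \cite{Zh} does not contain \eqref{goal}: all
its coordinates share one subordinator, and its constant depends on the Lipschitz
constant of $F$. What we contribute is the combination of these devices into a
direct proof of \eqref{goal}.

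Section 2 fixes the notation. Section 3 contains an inequality for products of
stable laws, from which Section 4 derives the bound on $DR_tf$. In Section 5 we
recall, for completeness, how the solution is constructed, and then prove
\eqref{forw} and \eqref{goal}.

\section{Preliminaries}

We write $\lan\cdot,\cdot\ran$ and $|\cdot|$ for the inner product and norm of $H$,
$x_n=\lan x,e_n\ran$, and $\pi_N$ for the orthogonal projection onto the span of
$e_1,\dots,e_N$. The supremum norm is $\|\cdot\|_0$. By $B_b(H)$ we mean the
bounded real Borel functions on $H$, and by $C^1_b(H)$ those which have a bounded
continuous Fr\'echet derivative. For Borel probability measures $\mu,\nu$ on $H$ put
\begin{equation}\label{tv}
 \|\mu-\nu\|_{\rm var}=\sup\Big\{\Big|\int_H f\,d(\mu-\nu)\Big| \;:\;
 f\in B_b(H),\ \|f\|_0\le1\Big\}\le 2 .
\end{equation}
{\it The supremum may be restricted to $f\in C^1_b(H)$.} Indeed, one can approximate
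$f$ in $L^1(\mu+\nu)$ by a continuous function $g$, then $g$ by $g\circ\pi_N$, and
finally mollify in $N$ variables, keeping the bound $1$ at each stage.

Throughout, $\alpha\in(1,2)$. The $Z^n$ are independent c\`adl\`ag L\'evy processes
with $\E e^{iuZ^n_t}=e^{-t|u|^\alpha}$, on a stochastic basis
$(\Omega,{\cal F},({\cal F}_t),\P)$. We identify $Z$ with the sequence $(Z^n)$. As
usual, $Z$ is adapted and the shifted noise $Z^{(s)}=Z_{s+\cdot}-Z_s$ is independent
of ${\cal F}_s$; it has the law of $Z$.

We shall use the classical fact that there is a random variable $S>0$ with
\begin{equation}\label{sub}
 \E e^{-\lambda S}=e^{-\lambda^{\alpha/2}},\qquad \lambda\ge0
\end{equation}
(see \cite[Section XIII.6]{Fe}).

\section{Products of stable measures}

Let $(\xi_n)$ be independent real random variables with
$\E e^{iu\xi_n}=e^{-|u|^\alpha}$.

\begin{lemma}\label{ibp}
Let $q_n>0$ and $\sum_n q_n^\alpha<\infty$. Then $\xi=\sum_n q_n\xi_ne_n$ converges
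in $H$, $\P$-a.s., and
\[
 |\E\lan Df(\xi),h\ran|\le\|f\|_0\Big(\sum_{n\ge1}\frac{h_n^2}{q_n^2}\Big)^{1/2},
 \qquad f\in C^1_b(H),\ h\in H .
\]
\end{lemma}

\begin{proof}
By \eqref{sub} we may take $\xi_n=\sqrt{2S_n}\,G_n$, where the $S_n$ are copies of
$S$, the $G_n$ are standard Gaussian, and all are independent. The sum
$\Sigma=\sum_n q_n^2S_n$ is a.s.\ finite, because
$\E e^{-\lambda\Sigma}=\exp(-\lambda^{\alpha/2}\sum_nq_n^\alpha)\to1$ as
$\lambda\downarrow0$. Given $(S_n)$, the mean of $\sum_nq_n^2\xi_n^2$ is $2\Sigma$.
This proves the convergence.

The variables $\eta_n=G_n/\sqrt{2S_n}$ are independent and symmetric, and
\[
 \E\eta_n^2=\frac12\,\E S^{-1}=\frac12\int_0^\infty e^{-\lambda^{\alpha/2}}d\lambda
 =\frac12\,\Gamma\Big(1+\frac2\alpha\Big)\le1 .
\]
Gaussian integration by parts in $G_n$, with all the other variables fixed, gives
$\E\lan Df(\xi),e_n\ran=q_n^{-1}\E[f(\xi)\eta_n]$. By the Cauchy--Schwarz inequality,
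\[
 |\E\lan Df(\xi),\pi_Nh\ran|=\Big|\E\Big[f(\xi)\sum_{n\le N}\frac{h_n}{q_n}\eta_n\Big]\Big|
 \le\|f\|_0\Big(\sum_{n\le N}\frac{h_n^2}{q_n^2}\Big)^{1/2}.
\]
Now let $N\to\infty$.
\end{proof}

\section{The linear equation}

The next two assumptions are Hypotheses 4.2 and 5.6 of \cite{PZ}.

\begin{hypothesis}\label{h1}
$A$ is self-adjoint, $Ae_n=-\gamma_ne_n$ with $0<\gamma_n\to\infty$, and
$\sum_n\beta_n^\alpha/\gamma_n<\infty$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
There are $\gamma\in[1/\alpha,1)$ and $C_1>0$ for which
$\beta_n\ge C_1\gamma_n^{1/\alpha-\gamma}$, $n\ge1$.
\end{hypothesis}

In particular, the operators $e^{tA}$ are contractions. For $0\le s\le t$ set
\[
 Z_A(s,t)=\sum_{n\ge1}\Big(\beta_n\int_s^te^{-\gamma_n(t-r)}dZ^n_r\Big)e_n,
 \qquad Z_A(t)=Z_A(0,t).
\]
The coordinates of $Z_A(s,t)$ are independent. Riemann sums show that
$\int_s^t\varphi\,dZ^n$ has characteristic function
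$\exp(-|u|^\alpha\int_s^t|\varphi|^\alpha dr)$ for continuous deterministic $\varphi$.
So the $n$-th coordinate has the law of $c_n(t-s)\xi_n$, where
\[
 c_n(t)^\alpha=\beta_n^\alpha\,\frac{1-e^{-\alpha\gamma_nt}}{\alpha\gamma_n}.
\]
By Hypothesis \ref{h1} and Lemma \ref{ibp}, $Z_A(s,t)\in H$, $\P$-a.s. This random
variable is independent of ${\cal F}_s$ and has the law of $Z_A(t-s)$. Comparing
coordinates, we also see that
\begin{equation}\label{split}
 Z_A(t)=e^{(t-s)A}Z_A(s)+Z_A(s,t),\qquad \P\mbox{-a.s.}
\end{equation}
Put $R_tf(x)=\E f(e^{tA}x+Z_A(t))$. If $f\in C^1_b(H)$, dominated convergence gives
$R_tf\in C^1_b(H)$ and
\begin{equation}\label{DR}
 \lan DR_tf(x),h\ran=\E\lan Df(e^{tA}x+Z_A(t)),e^{tA}h\ran,\qquad x,h\in H .
\end{equation}

\begin{proposition}\label{lin}
Under Hypotheses \ref{h1} and \ref{h2},
\[
 \|DR_tf\|_0\le\frac{\|f\|_0}{C_1t^\gamma},\qquad t>0,\ f\in C^1_b(H).
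\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{ibp} to \eqref{DR}, with $q_n=c_n(t)$, the function
$f(e^{tA}x+\cdot)$ and the vector $e^{tA}h$. We obtain
$\|DR_tf\|_0\le\|f\|_0\sup_ne^{-\gamma_nt}/c_n(t)$. With $r=\gamma_nt$,
Hypothesis \ref{h2} gives
\[
 \Big(\frac{e^{-\gamma_nt}}{c_n(t)}\Big)^\alpha
 =\frac{\alpha\gamma_n}{\beta_n^\alpha(e^{\alpha r}-1)}
 \le\frac1{(C_1t^\gamma)^\alpha}\cdot\frac{\alpha r^{\alpha\gamma}}{e^{\alpha r}-1}.
\]
The last fraction is at most $1$. Indeed, $\alpha>1$ and $1\le\alpha\gamma<2$, so that
$(e^{\alpha r}-1)/\alpha\ge e^r-1\ge\max(r,r^2)\ge r^{\alpha\gamma}$.
\end{proof}

\section{The semilinear equation}

From now on we assume Hypothesis \ref{h1} and

\begin{hypothesis}\label{h3}
The map $F:H\to H$ is bounded and has a finite Lipschitz constant $L$.
\end{hypothesis}

\subsection{The solution and its semigroup}

A {\it mild solution} of \eqref{spde} is a predictable $H$-valued process $X$ such
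that, for each $t\ge0$,
\begin{equation}\label{mild}
 X_t=e^{tA}x+\int_0^te^{(t-r)A}F(X_r)\,dr+Z_A(t),\qquad\P\mbox{-a.s.}
\end{equation}
The following routine statement serves only to define $(P_t)$ and to give the
semigroup law.

\begin{proposition}\label{exist}
For each $x\in H$ there is a mild solution $X^x$, unique up to modification. The
operators $P_tf(x)=\E f(X^x_t)$ act on $B_b(H)$ and satisfy $P_{s+t}=P_sP_t$.
\end{proposition}

\begin{proof}
For a sequence $z=(z^n)$ of real c\`adl\`ag paths with $z^n_0=z^n_{0-}=0$, let
$w_t(z)\in H$ have the coordinates
$\beta_n\big(z^n_{t-}-\gamma_n\int_0^te^{-\gamma_n(t-r)}z^n_r\,dr\big)$ if these are
square summable, and let $w_t(z)=0$ otherwise. The process $w_t(Z)$ is predictable.
Integration by parts gives $w_t(Z^{(s)})=Z_A(s,s+t)$ a.s., for fixed $s,t$.
The Picard iterates
\[
 u^0_t=e^{tA}x+w_t(z),\qquad u^{k+1}_t=u^0_t+\int_0^te^{(t-r)A}F(u^k_r)\,dr
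\]
satisfy $|u^{k+1}_t-u^k_t|\le\|F\|_0L^kt^{k+1}/(k+1)!$. They converge to a fixed
point $\Psi_t(x,z)$, measurable in $(t,x,z)$. For $z=Z$ each iterate is
predictable, so $X^x_t=\Psi_t(x,Z)$ is a mild solution.

Let $X$ be any mild solution and $s\ge0$. By \eqref{mild} and \eqref{split},
\[
 X_{s+t}=e^{tA}X_s+\int_0^te^{(t-r)A}F(X_{s+r})\,dr+w_t(Z^{(s)}),\qquad\P\mbox{-a.s.}
\]
Thus $d(t)=\E|X_{s+t}-\Psi_t(X_s,Z^{(s)})|$ satisfies $d(t)\le2t\|F\|_0$ and
$d(t)\le L\int_0^td(r)\,dr$, whence $d=0$. For $s=0$ this is uniqueness. For general
$s$ it gives $P_{s+t}=P_sP_t$, since $Z^{(s)}$ is a copy of $Z$ independent of $X_s$.
\end{proof}

\subsection{The strong Feller estimate}

\begin{theorem}\label{main}
Let Hypotheses \ref{h1}, \ref{h2} and \ref{h3} hold, and let $T$ be the largest
number in $(0,1]$ with $8\|F\|_0T^{1-\gamma}\le(1-\gamma)C_1$. Then, for all
$f\in B_b(H)$, $x,y\in H$ and $t>0$,
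\begin{equation}\label{est}
 |P_tf(x)-P_tf(y)|\le\frac{2}{C_1(t\wedge T)^\gamma}\,\|f\|_0\,|x-y| .
\end{equation}
In particular, $P_tf$ is Lipschitz continuous, and \eqref{goal} holds with the
constant $\tilde C=2/(C_1T^\gamma)$, which depends only on $\gamma$, $C_1$ and
$\|F\|_0$.
\end{theorem}

The proof rests on formula \eqref{forw}, which we establish first.

\begin{lemma}\label{duh}
If $X$ is a mild solution starting from $x$, $f\in C^1_b(H)$ and $t>0$, then
\[
 \E f(X_t)=R_tf(x)+\int_0^t\E\lan F(X_s),DR_{t-s}f(X_s)\ran\,ds .
\]
\end{lemma}

\begin{proof}
Consider the position reached at time $t$ when the drift is switched off at time $s$:
\[
 U_s=e^{tA}x+\int_0^se^{(t-r)A}F(X_r)\,dr+Z_A(t),\qquad 0\le s\le t .
\]
The noise term does not depend on $s$. Hence, for each $\omega$, the path
$s\mapsto U_s$ is Lipschitz, with derivative $e^{(t-s)A}F(X_s)$ for almost every $s$.
Also $\E f(U_0)=R_tf(x)$ and $U_t=X_t$ a.s. By the chain rule and Fubini's theorem
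(the integrand is bounded),
\[
 \E f(X_t)-R_tf(x)=\int_0^t\E\lan Df(U_s),e^{(t-s)A}F(X_s)\ran\,ds .
\]
Fix $s$. By \eqref{mild} and \eqref{split}, $U_s=e^{(t-s)A}X_s+Z_A(s,t)$ a.s. The
second summand is independent of $X_s$ and has the law of $Z_A(t-s)$. Conditioning
on $X_s$ and using \eqref{DR}, we find that the expectation under the integral
equals $\E\lan F(X_s),DR_{t-s}f(X_s)\ran$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it I Step.} Fix $x,y\in H$. Let $\mu^x_t$ and $\mu^y_t$ be the laws of $X^x_t$ and
$X^y_t$, and put
\[
 m=\sup_{0<t\le T}t^\gamma\,\|\mu^x_t-\mu^y_t\|_{\rm var}\le2 .
\]
Take $t\in(0,T]$ and $f\in C^1_b(H)$ with $\|f\|_0\le1$. For $0<s<t$,
Proposition \ref{lin} shows that the Borel function $g_s=\lan F,DR_{t-s}f\ran$ is
bounded by $C_1^{-1}\|F\|_0(t-s)^{-\gamma}$. Subtracting the identities of
Lemma \ref{duh} for $X^x$ and $X^y$, we get
\begin{align*}
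 |P_tf(x)-P_tf(y)|
 &\le|R_tf(x)-R_tf(y)|+\int_0^t\Big|\int_Hg_s\,d(\mu^x_s-\mu^y_s)\Big|\,ds\\
 &\le\frac{|x-y|}{C_1t^\gamma}+\frac{m\|F\|_0}{C_1}\int_0^t\frac{ds}{(t-s)^\gamma s^\gamma}.
\end{align*}
By symmetry about $t/2$, the last integral is at most
$2(t/2)^{-\gamma}\int_0^{t/2}s^{-\gamma}ds\le4t^{1-2\gamma}/(1-\gamma)$. Multiply by
$t^\gamma$ and take the supremum over $f$ (see the sentence after \eqref{tv}) and over
$t$. By the choice of $T$,
\[
 m\le\frac{|x-y|}{C_1}+\frac{4\|F\|_0T^{1-\gamma}}{(1-\gamma)C_1}\,m
 \le\frac{|x-y|}{C_1}+\frac m2 .
\]
Since $m$ is finite, $m\le2|x-y|/C_1$. This is \eqref{est} for $t\le T$ and all
$f\in B_b(H)$.

\smallskip
\noindent{\it II Step.} If $t>T$, apply the first step at time $T$ to the function
$P_{t-T}f$, whose norm is at most $\|f\|_0$. Finally, \eqref{goal} follows from
\eqref{est} because $t\wedge T\ge T(t\wedge1)$.
\end{proof}

\begin{remark}
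The Lipschitz continuity of $F$ was needed only in Proposition \ref{exist}. Lemma
\ref{duh} and the first step apply unchanged if $F$ is merely bounded and Borel.
For such $F$, any two mild solutions starting from $x$ and $y$, even on different
stochastic bases, have laws at variation distance at most
$2C_1^{-1}t^{-\gamma}|x-y|$ at each time $t\in(0,T]$. We make no claim about the
existence of solutions in this case.
\end{remark}

\end{document}
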